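\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathbf E}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Ambiguity, uniqueness, and stability in the inference of\\ population size from linkage disequilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

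\begin{abstract}
A neutral, randomly mating population of arbitrarily varying size is considered. We ask whether its history can be recovered from the decay of pairwise linkage disequilibrium with recombination distance. For the classical decay curve $\sigma_d^2$, the answer is no. There are families of histories, of arbitrarily large dimension, that share exactly the same curve at all distances, as well as the same frequency spectrum for any prescribed sample size. The same holds for the expectation of $D^2$ and for the two-site heterozygosity.

In contrast, the three Hill--Robertson curves together determine every measurable history that is bounded away from zero and infinity. For Lipschitz histories, an error $\varepsilon$ in these curves leaves an uncertainty of exact order $1/\log(1/\varepsilon)$. The proofs start from the closed system of equations given by a partitioning process. After M\"obius inversion, this system is the Laplace transform of a transport equation with three speeds. The ambiguity comes from the index of an associated Wiener--Hopf operator.
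\end{abstract}

\noindent\textbf{Keywords:} linkage disequilibrium, population size history, identifiability, partitioning process, Wiener--Hopf operator

\noindent MSC 2020 Subject classification: 92D10, 60J90, 34A55, 47B35.

\section{Introduction}

Reconstructing the past size of a population from its present genetic variation is a basic inverse problem of population genetics. We study it in the standard neutral model with recombination (Hudson 1983). Time $t\geqslant0$ runs backward. Two ancestral lines coalesce at rate $c(t)$, the reciprocal of the suitably scaled population size. We call $c$ a \emph{history} if it is measurable and $0<\inf c\leqslant\sup c<\infty$. Two sites $A$ and $B$ on the same line are separated by recombination at rate $\rho$, so that $\rho$ measures their distance. Each site has two alleles, which mutate into each other at a small rate $\mu$.

Let $p_A$, $p_B$ and $p_{AB}$ be the present frequencies of one allele at $A$, of one allele at $B$, and of their combination. The linkage disequilibrium is $D=p_{AB}-p_Ap_B$. Following Hill and Robertson (1968), one considers
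\begin{equation}\label{HR}
\E[D^2],\qquad \E[D(1-2p_A)(1-2p_B)],\qquad \E[p_A(1-p_A)p_B(1-p_B)]
\end{equation}
as functions of $\rho$. We take them to leading order in $\mu$. The ratio of the first to the third is the \emph{decay curve} $\sigma_d^2$ of Ohta and Kimura (1971).

Two lines of research are relevant here. The first uses single sites. Myers, Fefferman and Patterson (2008) proved that distinct histories can have the same expected allele frequency spectrum for all sample sizes. Bhaskar and Song (2014) recovered identifiability within piecewise defined families, for samples whose size grows with the number of pieces. Terhorst and Song (2015) showed that the minimax error decays at best logarithmically in the number of sites.

The second line uses linkage. If the whole law of the pair coalescence time is available, then $c$ is simply its hazard rate; see Kim et al.\ (2015) for quantitative bounds. Many methods, however, use only \emph{pairs} of sites. Some invert a single decay curve, building on Sved (1971), Hill (1981) and Hayes et al.\ (2003); see Tenesa et al.\ (2007) and Santiago et al.\ (2020). Others fit several two-site statistics (Ragsdale and Gutenkunst 2017; Ragsdale and Gravel 2019), or a two-site statistic of single genomes (Collier, Gravel and Ragsdale 2026). The usual rationale is that distance $\rho$ reflects the population size at a time of about $1/(2\rho)$. For the lengths of tracts that are identical by descent, this rests on a Laplace transform (Santiago 2026). For the quantities \eqref{HR} it is only an approximation, because separated sites can come together again; see Rogers (2014) for a numerical study. To our knowledge, the two-site version of the question of Myers et al.\ has remained undecided: does linkage disequilibrium, known exactly at all distances, determine the history?

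We answer this question for the exact model. The curve $\sigma_d^2$ does \emph{not} determine the history, even together with the frequency spectrum of a sample of any given size (Theorem~\ref{thm:amb}). The three curves \eqref{HR} \emph{do} determine it (Theorem~\ref{thm:unique}), and we find the optimal modulus of continuity of this inversion (Theorem~\ref{thm:stable}).

Our starting point is the method of Esser, Probst and Baake (2016). They follow only selected sites of selected individuals backward in time. This gives a partition-valued dual process, and thereby a closed linear system for expected sampling functions, which M\"obius inversion turns into a system for correlation functions. We follow each of two sites in two individuals. The resulting equations are classical (Hill and Robertson 1968; McVean 2002). What we add is their analysis as an inverse problem, with $\rho$ as the spectral parameter.

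Section~\ref{sec:prelim} provides the analytic tools. Section~\ref{sec:model} derives the closed system and its transport form. Uniqueness and stability are treated in Section~\ref{sec:unique}, and the ambiguity of a single curve in Section~\ref{sec:amb}. Section~\ref{sec:appl} deals with an unknown mutation rate and with piecewise constant histories.

\section{Preliminaries: Transforms and Fredholm operators}\label{sec:prelim}

The letter $M$ denotes constants that may change from line to line. Integrals of families of functions are taken pointwise.

\paragraph{Transforms.}
The transform of a function $\varphi$ on $\RR$ is $\int\e^{-\rho\ell}\varphi(\ell)\dd\ell$, and likewise for measures. Given $\gamma>0$, let $\B$ be the Banach space of real functions with
\[
\|\varphi\|:=\|\e^{\gamma\ell}\varphi\|_{L^1(\RR)}+\|\e^{\gamma\ell}\varphi\|_{L^\infty(\RR)}<\infty .
\]
Convolution with a measure $\mathfrak m$ has norm at most $\int\e^{\gamma\ell}|\mathfrak m|(\mathrm d\ell)$ on $\B$. In particular, $\B$ is a Banach algebra. Let $\B^+$ consist of the elements that vanish for $\ell<0$. Let $\A_x\subset\B^+$ be the closed subspace of functions that are continuous on $[0,\infty)$ apart from a possible jump at $x$, and let $\A$ be the subspace of those without a jump.

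In this section and in Section~\ref{sec:amb}, we identify functions and measures with their transforms. Products are then convolutions, constants are multiples of $\delta_0$, and $\e^{-\rho x}$ is the shift by $x$, which has norm $\e^{\gamma x}$.

\paragraph{Fredholm operators.}
The index of a Fredholm operator is the dimension of its kernel minus the codimension of its range. It is stable under small perturbations.

\begin{fact}[Krein 1958]\label{krein}
Let $a=a_0+a_1$ with $a_0\in\RR\setminus\{0\}$ and $a_1\in\B$. Suppose that $a(-\gamma+\ii\omega)\neq0$ for all real $\omega$, and that its argument increases by $2\pi\nu\geqslant0$ as $\omega$ runs from $-\infty$ to $\infty$. Then the Wiener--Hopf operator $\xi\mapsto(a\xi)|_{[0,\infty)}$ maps $\A$ onto $\A$, and its kernel has dimension $\nu$.
\end{fact}

Krein's theorem is this statement for $L^1([0,\infty),\e^{\gamma\ell}\mathrm d\ell)$. It carries over to $\A$ because $a_1\xi$ is continuous and lies in $\B$ for every $\xi$ in that space.

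\begin{fact}\label{kato}
Let $L,S\colon P\to Q$ be bounded operators between Banach spaces, with $L$ Fredholm. Suppose that $\|Sx\|\leqslant M\|Vx\|_{L^1(\mathfrak m)}$ for a finite measure $\mathfrak m$ and a bounded operator $V\colon P\to L^\infty(\mathfrak m)$. Then $L+S$ is Fredholm and has the same index as $L$.
\end{fact}

\begin{proof}
Suppose that $S$ is bounded below on a subspace. Then $V$ is injective there, and the $L^1$ and $L^\infty$ norms are equivalent on its image. By Grothendieck's theorem (Rudin 1991, Thm.~5.2), the subspace has finite dimension. Thus $S$ is strictly singular. Such perturbations preserve the Fredholm property and the index (Kato 1958).
\end{proof}

\paragraph{Change of argument.}
We also need Backlund's estimate; compare Titchmarsh (1986, Sect.~9.4).

\begin{fact}\label{backlund}
Let $I$ be a compact vertical segment on the axis of symmetry of an open rectangle. Let $a$ be bounded and analytic in the rectangle, without zeros on $I$, and let $\rho_0\in I$. The change of $\arg a$ along $I$ is at most $M(1+\log(\sup|a|/|a(\rho_0)|))$ in modulus, where $M$ depends only on the shape of the configuration.
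\end{fact}

\begin{proof}
We may assume $a(\rho_0)>0$. By reflection, $\re a|_I$ extends to an analytic function on the rectangle that is bounded by $\sup|a|$. Jensen's formula, after a conformal map to the disc, bounds the number of its zeros on $I$. Between consecutive zeros, $\arg a$ changes by at most $\pi$.
\end{proof}

\section{The model and its partitioning process}\label{sec:model}

\subsection{Sampling functions and correlations}

Draw one pair of chromosomes for site $A$ and one pair for site $B$, such that the two pairs have $k\in\{0,1,2\}$ members in common. Let $H_k$ be the probability, given the population, that both pairs differ at their respective sites. If $a_i,b_i$ are the allele indicators of chromosome $i$, then $H_2,H_1,H_0$ are the means of $(a_1-a_2)^2$ times $(b_1-b_2)^2$, $(b_1-b_3)^2$ and $(b_3-b_4)^2$, respectively. Expanding gives
\begin{equation}\label{moebius}
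\begin{gathered}
H_2-2H_1+H_0=4D^2,\qquad H_1-H_0=D(1-2p_A)(1-2p_B),\\
H_0=4p_A(1-p_A)p_B(1-p_B).
\end{gathered}
\end{equation}

Backward in time, the four sampled gene copies are partitioned among their ancestors. Let $T_A$ and $T_B$ be the coalescence times at the two sites. Until $T_A\wedge T_B$, the partition is described by the number $k$ of blocks that carry both sites. Splitting takes $k$ to $k-1$ at rate $k\rho$. Coalescence takes $0$ to $1$ at rate $4c$, and $1$ to $2$ at rate $c$. The time $T_A\wedge T_B$ arrives at rate $c$ if $k=2$, and at rate $2c$ otherwise.

For the process started in $k$ at time $t$, put $u_k(t)=\E[(T_A-t)(T_B-t)]$ and $h(t)=\E[T_A-t]$. Thus
\begin{equation}\label{h}
h(t)=\int_t^\infty\exp\Big(-\int_t^sc\Big)\dd s,\qquad h'=ch-1,
\end{equation}
and $1/\sup c\leqslant h\leqslant1/\inf c$. Given the genealogy, the two copies at $A$ differ with probability $(1-\e^{-4\mu T_A})/2$, independently of those at $B$. Hence $\E[H_k]/(4\mu^2)\to u_k(0)$ as $\mu\to0$. The $u_k$ are bounded and satisfy the backward equations
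\begin{align*}
-u_2'&=2\rho(u_1-u_2)-cu_2+2h,\\
-u_1'&=\rho(u_0-u_1)+c(u_2-3u_1)+2h,\\
-u_0'&=c(4u_1-6u_0)+2h .
\end{align*}
The alternating sums in \eqref{moebius} are M\"obius inversion over the refinements of a partition. Accordingly, we set
\[
X=u_2-2u_1+u_0,\qquad Y=u_1-u_0,\qquad U=u_0,\qquad Z=U-h^2 .
\]
This diagonalises recombination. With $v=(X,Y,Z)^T$ and $q=ch^2$, we obtain
\begin{equation}\label{ode}
-v'=(cC-\rho K)v+f,\qquad
C=\begin{pmatrix}-3&4&1\\1&-5&0\\0&4&-2\end{pmatrix},\quad
K=\begin{pmatrix}2&0&0\\0&1&0\\0&0&0\end{pmatrix},
\end{equation}
where $f=qe_1$ and $e_1=(1,0,0)^T$. We write $(k_1,k_2,k_3)=(2,1,0)$.

\begin{definition}
The \emph{Hill--Robertson curves} of a history are $X$, $Y$ and $U$ at $t=0$, as functions of $\rho>0$. The \emph{decay curve} is $\sigma_d^2=X/U$, and the \emph{two-site heterozygosity} is $H=u_2=X+2Y+U$, both at $t=0$.
\end{definition}

By \eqref{moebius}, the quantities \eqref{HR} are $\mu^2X$, $4\mu^2Y$ and $\mu^2U$ to leading order.

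\begin{example}
For $c\equiv1$, we have $h=q=1$, and $v$ equals
\begin{equation}\label{vstar}
v^*(\rho)=\frac{(\rho+5,\,1,\,2)^T}{2\rho^2+13\rho+9}=\sum_{i=1}^2\frac{b_i}{\rho-x_i},\qquad x_{1,2}=\frac{-13\pm\sqrt{97}}4,
\end{equation}
with constant vectors $b_i$. This gives the Ohta--Kimura formula $\sigma_d^2=(\rho+5)/(2\rho^2+13\rho+11)$. For $c\equiv\kappa$, one has $v=\kappa^{-2}v^*(\rho/\kappa)$.
\end{example}

\subsection{The transport form}

We now write $v$ as a transform. The new variable $\ell$ measures the total time for which ancestral lines have carried both sites. Put $E_j(t,s)=\exp(C_{jj}\int_t^sc)$.

\begin{lemma}\label{lem:transport}
Let $c$ be a history, and let $f=(f_1,f_2,0)^T$ be any bounded measurable function of $t$.
\begin{enumerate}
\item[(A)] There is exactly one bounded function $w\colon[0,\infty)^2\to\RR^3$ that satisfies, along all characteristics,
\begin{equation}\label{transport}
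\frac{\mathrm d}{\mathrm dt}\,w_j(t,\ell-k_jt)=-c(t)\,(Cw)_j(t,\ell-k_jt),\qquad k_jw_j(t,0)=f_j(t).
\end{equation}
It obeys $\sup|w|\leqslant M\sup|f|$ with an absolute constant $M$.
\item[(B)] For $\re\rho>0$, the only bounded solution of \eqref{ode} is $v(t)=\int_0^\infty\e^{-\rho\ell}w(t,\ell)\dd\ell$.
\item[(C)] If $f_2=0$ and $f_1$ has finitely many discontinuities, then
\[
w(t,\ell)-\tfrac12E_1(t,t+\ell/2)\,f_1(t+\ell/2)\,e_1
\]
is continuous in $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C^\circ$ be the off-diagonal part of $C$. For bounded functions, \eqref{ode} and \eqref{transport} are equivalent to
\begin{align}
v_j(t)&=\int_0^\infty E_j(t,t+s)\,\e^{-\rho k_js}\,(f+cC^\circ v)_j(t+s)\dd s,\label{intv}\\
w_j(t,\ell)&=\frac1{k_j}E_j\Big(t,t+\frac\ell{k_j}\Big)f_j\Big(t+\frac\ell{k_j}\Big)
+\int_0^{\ell/k_j}E_j(t,t+s)\,(cC^\circ w)_j(t+s,\ell-k_js)\dd s,\label{intw}
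\end{align}
respectively. For $j=3$, the first term of \eqref{intw} is absent and the integral extends to $\infty$. The matrix $C^\circ$ is nonnegative and multiplies the $j$th entry of $(4,1,4)^T$ by $|C_{jj}|-1$. Moreover, $\int_t^\infty E_j(t,s)c(s)\dd s=1/|C_{jj}|$. Both right-hand sides are therefore contractions, with constant $4/5$, in the supremum norm built on $\max\{|v_1|/4,|v_2|,|v_3|/4\}$. The transform of \eqref{intw} is \eqref{intv}. This proves (A) and (B).

For (C), consider the Neumann series of \eqref{intw}, which converges uniformly. Its first term is the one subtracted in (C). The next term has only a second component, in which $f_1$ is evaluated at $t+(\ell+s)/2$ and $s$ is integrated out. This term, and hence every later one, is continuous in $\ell$ by dominated convergence.
\end{proof}

For $f=qe_1$, reading \eqref{intv} for $j=1,2,3$ in turn gives
\begin{equation}\label{decay}
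X=O(\rho^{-1}),\qquad Y=O(\rho^{-2}),\qquad Z=O(\rho^{-2})\qquad\text{as }\rho\to+\infty,
\end{equation}
uniformly in $t$. In particular, the curve $U$ tends to $h(0)^2$.

\section{Uniqueness and stability}\label{sec:unique}

\begin{theorem}\label{thm:unique}
If the three Hill--Robertson curves of two histories agree on a set of distances with an accumulation point in $(0,\infty)$, then the histories agree almost everywhere.
\end{theorem}

\begin{remark}
Two sites in four chromosomes thus determine what one site in arbitrarily many chromosomes does not. The reason is that the three curves provide complete initial data for \eqref{transport}. As $t$ increases, $w_1$ flows out through the boundary $\ell=0$, where it shows the current value of $q$. The following lemma adapts the layer stripping and the sideways energy estimates of reflection seismology (Bube and Burridge 1983; Symes 1986).
\end{remark}

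For two histories $c$ and $\tilde c$, we write $\delta c=c-\tilde c$, $\delta w=w-\tilde w$, and so on.

\begin{lemma}\label{lem:energy}
For every $T>0$ there is a constant $M$, depending only on $T$ and on upper and lower bounds for the two histories, such that
\[
\int_0^T(\delta c)^2\dd t\leqslant M\Big(\delta h(0)^2+\int_0^\infty\e^{-3\ell}|\delta w(0,\ell)|^2\dd\ell\Big).
\]
\end{lemma}

\begin{proof}
Put $\mathcal E(t)=\delta h(t)^2+\int_0^\infty\e^{-3\ell}|\delta w(t,\ell)|^2\dd\ell$. Along its characteristics, $\delta w_j$ has derivative $-(cC\,\delta w+\delta c\,C\tilde w)_j$, and $\tilde w$ is bounded. Also, $(\delta h)'=c\,\delta h+\tilde h\,\delta c$. Integrate the derivative of $\e^{-3\ell}(\delta w_j)^2$ along each characteristic, from time $0$ until it reaches time $t$ or the boundary. Then integrate over the characteristics and sum over $j$. The flux through the boundary is $\sum_jk_j\,\delta w_j(s,0)^2=\delta q(s)^2/2$, so
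\[
\mathcal E(t)+\frac12\int_0^t(\delta q)^2\leqslant\mathcal E(0)+M\int_0^t\big(\mathcal E+|\delta c|\,\mathcal E^{1/2}\big).
\]
Since $c=q/h^2$, we have $|\delta c|\leqslant M(|\delta q|+|\delta h|)$. Young's inequality now gives
\[
\mathcal E(t)+\frac14\int_0^t(\delta q)^2\leqslant\mathcal E(0)+M\int_0^t\mathcal E .
\]
By Gronwall's lemma, both $\sup_{[0,T]}\mathcal E$ and $\int_0^T(\delta q)^2$ are at most $M\mathcal E(0)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The curves are analytic for $\re\rho>0$, so they agree there. By \eqref{decay}, $\delta h(0)=0$, and hence $\delta v(0)=0$ for all $\rho>0$. Therefore $\delta w(0,\cdot)=0$ almost everywhere, and Lemma~\ref{lem:energy} applies for every $T$.
\end{proof}

Next we allow for errors. Let $\mathcal L$ be the class of histories with values in $[1/2,2]$ and Lipschitz constant at most $1$. Let $\Omega_T(\varepsilon)$ be the supremum of $\|c-\tilde c\|_{L^2(0,T)}$ over all $c,\tilde c\in\mathcal L$ whose Hill--Robertson curves differ by at most $\varepsilon$ at every $\rho>0$.

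\begin{theorem}\label{thm:stable}
For every $T>0$ there is an $M$ such that, for all small $\varepsilon>0$,
\[
\frac1{M\log(1/\varepsilon)}\leqslant\Omega_T(\varepsilon)\leqslant\frac M{\log(1/\varepsilon)} .
\]
\end{theorem}

The upper bound uses the treatment of the moment problem by Talenti (1987). The lower bound uses complex dilations, a device of Aguilar and Combes (1971).

\begin{proof}
\emph{Upper bound.} For $c\in\mathcal L$, the function $q$ is Lipschitz, with a uniform constant. The function $\rho v-qe_1/2$ solves \eqref{ode} with $f=(q'e_1+cq\,Ce_1)/2$, whose third entry is zero. By Lemma~\ref{lem:transport}, it is the transform of a bounded function. Hence $w(0,\cdot)$ is Lipschitz, uniformly over $\mathcal L$.

Put $\varphi(x)=x\,\delta w(0,-\log x)$ on $(0,1]$. Then $|\varphi'|\leqslant M$, and $\int_0^1|\varphi|^2$ is the integral on the right in Lemma~\ref{lem:energy}. By \eqref{decay}, $|\delta h(0)|\leqslant M\varepsilon$. The moment $\int_0^1x^j\varphi\dd x$ is the value of $\delta v(0)$ at $\rho=j+2$, so it is also at most $M\varepsilon$ in modulus.

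Let $\varphi_j$ be the coefficients of $\varphi$ in the orthonormal Legendre basis of $L^2(0,1)$. The absolute values of the coefficients of the $j$th basis polynomial sum to $\sqrt{2j+1}\,P_j(3)\leqslant12^j$, so $|\varphi_j|\leqslant M12^j\varepsilon$. Legendre's equation gives $\sum_jj(j+1)|\varphi_j|^2\leqslant\int_0^1x(1-x)|\varphi'|^2\dd x\leqslant M$. Consequently,
\[
\int_0^1|\varphi|^2\leqslant M(144^J\varepsilon^2+J^{-2})\qquad\text{for all }J\geqslant1 .
\]
Choose $J=\lfloor\frac15\log(1/\varepsilon)\rfloor$ and apply Lemma~\ref{lem:energy}.

\emph{Lower bound.} For $\omega\geqslant10$, real $\theta$, and complex $z$ with $1/2<|z|<2$ and $|\arg z|<1/4$, put
\[
c_{\theta,z}(t)=1+\frac1{2\omega}\,\frac{zt}{1+zt}\cos(\omega\log t+\theta).
\]
Then $c_{\theta,1}\in\mathcal L$, and $\|c_{0,1}-c_{\pi,1}\|_{L^2(0,T)}\geqslant1/(M\omega)$ for large $\omega$.

Fix $\rho>0$. Define $h$ and $v$ by \eqref{h} and \eqref{intv}, with $(c,\rho)$ replaced by $(zc_{\theta,z},z\rho)$. The argument of $zc_{\theta,z}$ is less than $1/3$ in modulus, and $\re(z\rho)>0$. So \eqref{intv} is still a contraction, with constant $4/(5\cos\frac13)<0.9$. It follows that $F(\theta,z):=z^2(X,Y,U)|_{t=0}$ is continuous in $\theta$, analytic in $z$, and bounded uniformly in $\theta,z,\rho,\omega$.

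For real $z$, we have $c_{\theta,z}(t)=c_{\theta-\omega\log z,1}(zt)$. Rescaling time therefore gives $F(\theta,z)=F(\theta-\omega\log z,1)$. The Fourier coefficients with respect to $\theta$ thus satisfy $F_n(z)=z^{-\ii n\omega}F_n(1)$, first for real $z$ and then, by analyticity, for all admissible $z$. Taking $z=\e^{\pm\ii/5}$ yields $|F_n(1)|\leqslant M\e^{-|n|\omega/5}$. Hence $|F(0,1)-F(\pi,1)|\leqslant M\e^{-\omega/5}$ for all $\rho>0$. It remains to choose $\omega=5\log(M/\varepsilon)$.
\end{proof}

\section{Ambiguity}\label{sec:amb}

The expected frequency spectrum of a sample of size $n$ is a linear function of
\[
I_j=\int_0^\infty\exp\Big(-\binom j2\int_0^tc\Big)\dd t,\qquad 2\leqslant j\leqslant n,
\]
with coefficients that do not depend on $c$ (Polanski and Kimmel 2003). Note that $I_2=h(0)$. Our main result concerns perturbations of the two-epoch history
\[
\bar c=1\ \text{ on }[0,\tau),\qquad \bar c=\kappa\ \text{ on }[\tau,\infty),
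\]
which describes a population that has declined by the factor $\kappa<1$.

\begin{theorem}\label{thm:amb}
Let $\Gamma$ be one of the curves $\sigma_d^2$, $X$, $H$, and let $\kappa>0$ be small enough. For all integers $m\geqslant1$, $n\geqslant2$ and all sufficiently large $\tau$, every uniform neighbourhood of $\bar c$ contains a smooth $m$-parameter family of pairwise distinct histories with the following properties.
\begin{enumerate}
\item[(A)] All members have the same value $\Gamma(\rho)$, for every $\rho>0$.
\item[(B)] All members have the same expected frequency spectrum for sample size $n$.
\item[(C)] Each member is continuous apart from a jump at $\tau$, and tends to $\kappa$ exponentially fast.
\end{enumerate}
\end{theorem}

\begin{remark}
The mechanism is an interference between two routes. An ancient oscillation of the population size reaches the present directly through $w_1$, which is damped at rate $3c$. It also reaches the present through $w_3$. This route requires two additional coalescences, but it is damped only at rate $2c$. Over a long recent epoch the two contributions become comparable, and they cancel at many complex frequencies. Each cancellation frees a parameter, much as a bound state does for the phase-equivalent potentials of Bargmann (1949).
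\end{remark}

The proof needs three lemmas. We parametrise the ancient epoch, reduce the derivative of $\Gamma$ to a Wiener--Hopf operator, and estimate its index. Throughout,
\[
\gamma\in[\tfrac15,\tfrac3{10}],\qquad \beta'=\tfrac54\gamma,\qquad\beta=\tfrac32\gamma,\qquad
\Theta(\rho)=\frac{(\rho-\kappa x_1)(\rho-\kappa x_2)}{(\rho+1)^2}.
\]
The smallness of $\kappa$ will not depend on $\gamma$ or $\tau$, and it includes $|\kappa x_i|<1/10$. Both $\Theta-1$ and $\Theta/(\rho-\kappa x_i)$ lie in $\B^+$, so $\Theta$ removes the poles of the ancient equilibrium. Let $\G$ be the Banach space of continuous functions $g$ on $[0,\infty)$ with $\sup\e^{\beta t}|g(t)|<\infty$, and put
\[
[g]=\int_0^\infty\e^{\beta't}|g(t)|\dd t .
\]

\paragraph{The ancient epoch.}
In the next lemma, time is counted from $\tau$. Its proof is a Lyapunov--Perron construction, which uses the gap $\gamma<\beta<2\gamma$.

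\begin{lemma}\label{lem:tail}
For small $\kappa$, there are a vector $r=(1,r_2,r_3)^T$ and a smooth injective map $\xi\mapsto g$ from a neighbourhood of $0$ in $\A$ to $\G$, with $0\mapsto0$, such that the following holds.
\begin{enumerate}
\item[(A)] The entries $r_2,r_3\in\B$ do not depend on $\gamma$. They are bounded and analytic for $\re\rho<-1/10$, where $r_2=-\kappa\rho^{-1}+O(\rho^{-2})$ and $r_3=2\kappa^2\rho^{-2}+O(\rho^{-3})$.
\item[(B)] For the history $c=\kappa+\kappa^2g$, the vector $\Theta v(0)$ lies in $(\B^+)^3$ and depends smoothly on $\xi$.
\item[(C)] If a dot denotes the derivative at $0$ in the direction $\xi$, then $\|\Theta\dot v(0)-\Theta r\xi\|\leqslant M[\dot g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) We take $r$ to be an eigenvector of $\rho K-\kappa C$. This means that
\begin{equation}\label{r}
(2-k_j)\,r_j=-\frac\kappa\rho\big((Cr)_j-(Cr)_1r_j\big),\qquad j=2,3 .
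\end{equation}
For $\re\rho<0$, the function $-1/\rho$ is the transform of $\mathbf 1_{\ell<0}$. For small $\kappa$, equation \eqref{r} is therefore solved by contraction, with $r_2,r_3$ in the unit ball of the convolution algebra $L^1((-\infty,0),\e^{\ell/10}\mathrm d\ell)$. Since $\mathbf 1_{\ell<0}\in\B$, equation \eqref{r} also shows that $r_2,r_3\in\B$. The expansions follow by iterating \eqref{r}.

(B) For $g$ in the unit ball of $\G$, define $\eta\in\G$ and $\alpha_1,\alpha_2\in\G^3$ by
\[
\eta(t)=-\int_t^\infty(c\eta+\kappa g),\qquad
\alpha_i(t)=\int_t^\infty\big((cC-\kappa x_iK)\alpha_i+\kappa g\,Cb_i\big).
\]
All coefficients are $O(\kappa)$. These equations are thus contractions for both weights $\e^{\beta t}$ and $\e^{\beta't}$, and their solutions are smooth in $g$. We have $h=1/\kappa+\eta$. Put
\[
f=(ch^2-1/\kappa)\,e_1-K(\alpha_1+\alpha_2)\in\G^3 .
\]
Then $f_3=0$, and $f=0$ for $g=0$. Let $w$ be the solution of \eqref{transport} with this $f$. Substituting into \eqref{ode} and using \eqref{vstar} shows that the vector $v$ of the history $c$ is
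\begin{equation}\label{split}
v(t)=\sum_{i=1}^2\frac{b_i/\kappa+\alpha_i(t)}{\rho-\kappa x_i}+w(t,\cdot).
\end{equation}
At $g=0$, the derivative of $f$ is $\dot f=(\dot g+2\dot\eta)e_1-K(\dot\alpha_1+\dot\alpha_2)$. The two weights give
\begin{equation}\label{fdot}
\|\dot f-\dot ge_1\|_\G\leqslant M\kappa\|\dot g\|_\G,\qquad
|\dot f(t)-\dot g(t)e_1|+|\dot\alpha_i(t)|\leqslant M\e^{-\beta't}[\dot g],
\end{equation}
with $M$ independent of $\kappa$.

We now prescribe $w_1(0,\cdot)=\xi$ and solve for $g$ and $w$. Integrating \eqref{transport} towards increasing $t$ in the first component, and towards decreasing $t$ in the others, leads to the system
\begin{align*}
f_1(t)&=2\xi(2t)-2\int_0^t(cCw)_1(s,2t-2s)\dd s,\\
w_1(t,\ell)&=\xi(\ell+2t)-\int_0^t(cCw)_1(s,\ell+2t-2s)\dd s,\\
w_2(t,\ell)&=f_2(t+\ell)+\int_0^\ell(cCw)_2(t+s,\ell-s)\dd s,\\
w_3(t,\ell)&=\int_0^\infty(cCw)_3(t+s,\ell)\dd s .
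\end{align*}
Let $\W$ be the space of continuous functions $w$ on $[0,\infty)^2$ with $\sup_t\e^{\beta t}\|w(t,\cdot)\|<\infty$. In the norms of $\G$ and $\W$, the first two integrals are bounded by $M\kappa\|w\|_\W/(2\gamma-\beta)$, and the last two by $M\kappa\|w\|_\W/(\beta-\gamma)$. The terms containing $\xi$ are bounded by $M\|\xi\|$, since $\beta<2\gamma$. The term $f_2(t+\ell)$ is bounded by $M\|f_2\|_\G$, since $\beta>\gamma$.

By \eqref{fdot}, the derivative of the system with respect to $(g,w)$ at the origin is the identity of $\G\times\W$ up to $O(\kappa)$. The implicit function theorem gives a smooth solution $\xi\mapsto(g,w)$, and this $w$ satisfies \eqref{transport}. By Lemma~\ref{lem:transport}, $g$ determines $w$ and thus $\xi$, so the map is injective. Now (B) follows from \eqref{split}.

(C) Extend $\dot w$ by zero to $\ell<0$. In the sense of distributions, $\partial_t\dot w=(K\partial_\ell-\kappa C)\dot w-\dot f\delta_0$. Put $\psi=\dot w-r\dot w_1$, so that $\psi_1=0$. By \eqref{r}, the terms with $\dot w_1$ cancel in the equation for $\psi$, which reads
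\[
\partial_t\psi_j=k_j\partial_\ell\psi_j-\kappa(C\psi)_j+\kappa r_j(C\psi)_1+\dot f_1r_j-\dot f_j\delta_0,\qquad j=2,3 .
\]
We have $\|\psi(t)\|=O(\e^{-\beta t})$, whereas the shift by $k_js$ has norm at most $\e^{\gamma s}$. We may therefore integrate along characteristics from $t=\infty$, and obtain
\[
\|\psi(t)\|\leqslant M\int_0^\infty\e^{\gamma s}\big(\kappa\|\psi(t+s)\|+|\dot f_1(t+s)|\big)\dd s
+\big\|\dot f_2(t+\cdot)\mathbf 1_{\ell\geqslant0}\big\| .
\]
Let $\Psi=\sup_t\e^{\beta't}\|\psi(t)\|$, which is finite. With \eqref{fdot} and $\beta'>\gamma$, we get $\Psi\leqslant M\kappa\Psi+M[\dot g]$, and so $\Psi\leqslant M[\dot g]$ for small $\kappa$. Since $\dot w(0,\cdot)=r\xi+\psi(0)$, the claim follows from \eqref{split} and \eqref{fdot}.
\end{proof}

\paragraph{The recent epoch.}
Let $P=\mathcal C[0,\tau]\times\A$. For small $p=(d,\xi)\in P$, define the history
\[
c_p(t)=1+d(t)\ \text{ for }t<\tau,\qquad c_p(t)=\kappa+\kappa^2g(t-\tau)\ \text{ for }t\geqslant\tau,
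\]
with $g$ from Lemma~\ref{lem:tail}. The map $p\mapsto c_p$ is smooth and injective, it sends $0$ to $\bar c$, and every $c_p$ has property (C) of Theorem~\ref{thm:amb}. Bars will refer to $p=0$. Define a row vector by
\[
\lambda_p=(1,2,1)\ \text{ if }\Gamma=H,\qquad
\lambda_p=(1,0,0)\ \text{ if }\Gamma=X,\qquad
\lambda_p=(U,0,-X)|_{t=0}\ \text{ if }\Gamma=\sigma_d^2 .
\]
With $\partial_x$ the derivative at $p$ in the direction $x\in P$, put
\[
L_px=\big(\Theta^2\lambda_p\,\partial_xv(0),\ \partial_xI_2,\dots,\partial_xI_n\big).
\]
Recall that $U=Z+I_2^2$ at $t=0$, and note that $\Theta(\rho)\neq0$ for $\rho>0$. Hence
\begin{equation}\label{kernel}
L_px=0\quad\Longrightarrow\quad\partial_x\Gamma(\rho)=0\ \text{ for all }\rho>0 .
\end{equation}
Finally, put $\Phi(t)=\exp(t(C-\rho K))$ and
\begin{equation}\label{symbol}
a(\rho)=\Theta^2\,\e^{2\rho\tau}\,\bar\lambda\,\Phi(\tau)\,r .
\end{equation}

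\begin{lemma}\label{lem:fredholm}
The operators $L_p\colon P\to\A_{2\tau}\times\RR^{n-1}$ are bounded and depend smoothly on $p$. The function $a$ is a nonzero real constant plus an element of $\B$. If it has no zero on the line $\re\rho=-\gamma$ and has winding number $\nu\geqslant0$ there, then $L_0$ is Fredholm of index $\nu-n+1$.
\end{lemma}

\begin{proof}
On $[0,\tau]$ we have
\[
v(t)=\e^{-\rho K(\tau-t)}v(\tau)+e_1\int_t^\tau\e^{-2\rho(s-t)}q(s)\dd s+\int_t^\tau\e^{-\rho K(s-t)}c(s)Cv(s)\dd s .
\]
The middle integral is the function $\frac12q(t+\ell/2)$ on $0\leqslant\ell<2(\tau-t)$. Iteration expresses $\Theta v(t)$ as a power series in $c$ that is linear in $(\Theta v(\tau),q)$. Its $j$th term has norm $O(M^j/j!)$ in $(\B^+)^3$. So $\Theta v(0)$ is smooth in $p$, by Lemma~\ref{lem:tail}(B). Its entries lie in $\A_{2\tau}$, by Lemma~\ref{lem:transport}(C). The entries of $\Theta\lambda_p$ lie in $\RR+\B^+$ and are smooth in $p$, and the $I_j$ are smooth too. This proves the first assertion. The constant part $\lambda_\infty$ of the first entry of $\Theta\bar\lambda$ is $1$ or $\bar h(0)^2$, and so is nonzero.

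Next, expand $\Phi(t)$ in powers of $C^\circ$. The term of order zero is diagonal, with entries $\e^{(C_{jj}-\rho k_j)t}$. A term of order $j\geqslant1$ is an integral of shifts over $j$ ordered jump times. The size of the shift is an affine function of the first jump time. Its slope is at least $1$ in modulus, because the three speeds are distinct integers. Hence the term is a function on $[0,2t]$ bounded by $M^j/(j-1)!$. Thus $\Phi(t)$ differs from its term of order zero by a matrix over $\B^+$, which is bounded uniformly for $t\leqslant\tau$. In particular, $a\in\lambda_\infty\e^{-3\tau}+\B$.

Call an operator on $P$ \emph{negligible} if its value at $(d,\xi)$ has norm at most $M(\|d\|_{L^1}+[\dot g])$. Since $\xi\mapsto\dot g$ is bounded into $\G$ and $\beta'<\beta$, Fact~\ref{kato} applies to such operators. Differentiating \eqref{ode} at $p=0$ gives
\[
\dot v(0)=\Phi(\tau)\dot v(\tau)+\int_0^\tau\Phi(t)\big((\bar h^2d+2\bar h\dot h)e_1+d\,C\bar v\big)(t)\dd t .
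\]
Multiply this by $\Theta^2\bar\lambda$. The term with $\dot h$ is negligible by \eqref{h}. The term with $d\,C\bar v$ is negligible because $\Theta\bar v(t)$ is bounded in $(\B^+)^3$. In the term with $\bar h^2d$, only the part $\lambda_\infty\e^{-(2\rho+3)t}$ of $\Theta^2\bar\lambda\Phi(t)e_1$ gives a contribution that is not negligible. To the first term we apply Lemma~\ref{lem:tail}(C). Up to a negligible operator, the first component of $L_0(d,\xi)$ is therefore
\[
\tfrac12\lambda_\infty\,\e^{-3\ell/2}\,(\bar h^2d)(\ell/2)\,\mathbf 1_{[0,2\tau)}(\ell)+\big(\e^{-2\rho\tau}a\,\xi\big)\big|_{[0,\infty)} .
\]
Cut at $\ell=2\tau$ to identify $\A_{2\tau}$ with $\mathcal C[0,2\tau]\times\A$. The displayed operator is then block triangular. One diagonal block is an isomorphism from $\mathcal C[0,\tau]$ to $\mathcal C[0,2\tau]$, and the other is the Wiener--Hopf operator of $a$. By Facts~\ref{krein} and~\ref{kato}, the first component of $L_0$ has index $\nu$. Each of the $n-1$ scalar components lowers the index by one.
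\end{proof}

\paragraph{The winding number.}

\begin{lemma}\label{lem:winding}
Fix a small $\kappa$. For every large $\tau$ there is a $\gamma\in[\frac15,\frac3{10}]$ such that $a$ has no zero on $\re\rho=-\gamma$. The corresponding winding number $\nu$ tends to infinity with $\tau$.
\end{lemma}

\begin{proof}
The function $a$ does not depend on $\gamma$. It is analytic in the strip $-0.4<\re\rho<-0.1$ and does not vanish identically, so it has only countably many zeros there. Choose $\gamma$ to avoid them. All constants below are independent of $\gamma$ and $\tau$.

For $|\rho|$ large, $\rho K-C$ has three simple eigenvalues, analytic in $\rho$:
\[
s_2=2\rho+3+O(\rho^{-1}),\qquad s_1=\rho+5+O(\rho^{-1}),\qquad s_0=2-2\rho^{-2}+O(\rho^{-3}).
\]
They are the roots of $(s-2\rho-3)(s-\rho-5)(s-2)=4(s-3)$. The spectral projections $\Pi_2,\Pi_1,\Pi_0$ differ from the three coordinate projections by $O(\rho^{-1})$. The right and left eigenvectors for $s_0$ are
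\[
r^0=\Big(\frac1{2\rho+1}+O(\rho^{-3}),\ O(\rho^{-2}),\ 1\Big)^T,\qquad
l^0=\Big(\frac2{\rho^2}+O(\rho^{-3}),\ \frac4\rho+O(\rho^{-2}),\ 1\Big).
\]
Thus $l^0r^0=1+O(\rho^{-3})$, and Lemma~\ref{lem:tail}(A) gives
\begin{equation}\label{lr}
l^0r=2(1-\kappa)^2\rho^{-2}+O(\rho^{-3}).
\end{equation}

Let $R$ be a large constant, and let $S$ be the part of the strip with $\im\rho>R-1$. On $S$, all eigenvalues have real part at least $3/2$, so $|\Phi(t)|\leqslant M\e^{-3t/2}$. We have $\bar h(t)=1+(1/\kappa-1)\e^{t-\tau}$ on $[0,\tau]$, and hence
\[
\bar v(0)-v^*=\Phi(\tau)(\bar v(\tau)-v^*)+\int_0^\tau\Phi(t)e_1\,(\bar h(t)^2-1)\dd t=O(\e^{-\tau})\quad\text{on }S .
\]
So $\bar\lambda=\lambda^*+O(\e^{-\tau})$, where $\lambda^*$ belongs to $c\equiv1$. Up to a factor $1+O(\rho^{-1})$, the product $\lambda^*r^0$ equals $1$ for $\Gamma=H$, $1/(2\rho)$ for $\Gamma=X$, and $1/(2\rho^2)$ for $\Gamma=\sigma_d^2$. The last case follows from
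\[
\frac1{2\rho+1}-\frac{\rho+5}{2\rho^2+13\rho+11}=\frac1{2\rho^2}+O(\rho^{-3}).
\]
Put $A_j=\bar\lambda\Pi_jr$. With \eqref{lr}, we obtain on $S$
\begin{gather*}
A_2=1+O(\rho^{-1})+O(\e^{-\tau}),\qquad A_1=O(1),\\
A_0=b\,\rho^{-\chi}\big(1+O(\rho^{-1})\big)+O(\rho^{-2}\e^{-\tau}),
\end{gather*}
where $b>0$ and $\chi\in\{2,3,4\}$. For $R$ and $\tau$ large, $|A_2-1|\leqslant1/2$, and \eqref{symbol} becomes
\begin{equation}\label{factor}
a=\Theta^2A_2\,\e^{-\tau(s_2-2\rho)}\,(1+G),\qquad
G=\frac{A_0\e^{-\tau s_0}+A_1\e^{-\tau s_1}}{A_2\e^{-\tau s_2}} .
\end{equation}
For $\rho\in S$ with $|\rho|\leqslant2\e^{\tau/3}$, the term with $A_1$ is smaller than the term with $A_0$ by a factor $O(|\rho|^4\e^{-2\tau})=O(\e^{-2\tau/3})$. In this region, therefore,
\begin{equation}\label{G}
G=b\,\rho^{-\chi}\,\e^{\tau(s_2-s_0)}\,(1+\zeta),
\end{equation}
where $\zeta$ is analytic and $|\zeta|\leqslant1/2$, provided that first $R$ and then $\tau$ are chosen large.

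Now let $\rho=-\gamma+\ii\omega$ with $\omega\geqslant R$. Here $\re(s_2-s_0)=1-2\gamma+O(1/\omega)$, and $0.4\leqslant1-2\gamma\leqslant0.6$. For large $\tau$, we have the following.
\begin{enumerate}
\item[(i)] For $\omega\geqslant\e^{\tau/3}$, one has $|G|\leqslant M(\omega^{-2}\e^{0.6\tau}+\e^{-\tau})<1/2$.
\item[(ii)] For $R\leqslant\omega\leqslant\e^{\tau/3}$, equation \eqref{G} and Cauchy's estimate for $\zeta'$ give
\[
\frac{\mathrm d}{\mathrm d\omega}\arg G=\tau\re(s_2'-s_0')+O(1)\geqslant\tau .
\]
\item[(iii)] For $R\leqslant\omega\leqslant\e^{\tau/20}$, one has $|G|\geqslant M^{-1}\omega^{-4}\e^{0.3\tau}>2$.
\end{enumerate}
The curve $1+G$ meets the negative real axis exactly when $G$ is real and less than $-1$. By (i) and (ii), every such crossing is counterclockwise. By (ii) and (iii), there are at least $\tau(\e^{\tau/20}-R)/(2\pi)-1$ crossings. The argument of the other factors in \eqref{factor} changes by $O(\tau)$. So $\arg a$ increases by at least $\tau\e^{\tau/20}-M\tau$ on $\omega\geqslant R$. The same holds on $\omega\leqslant-R$, because $a$ is real on the real axis.

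On the rectangle $|\re\rho+\gamma|<1/20$, $|\im\rho|<R+1$, we have $|a|\leqslant\e^{M\tau}$. Moreover, $|a(-\gamma+\ii R)|\geqslant\e^{-M\tau}$ by \eqref{factor} and (iii). By Fact~\ref{backlund}, the segment $|\omega|\leqslant R$ contributes $O(\tau)$. Altogether, $\pi\nu\geqslant\tau\e^{\tau/20}-M\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amb}]
By Lemmas~\ref{lem:fredholm} and~\ref{lem:winding}, $L_0$ is Fredholm of index at least $m$ when $\tau$ is large and $\gamma$ is suitably chosen. The same then holds for $L_p$, for all $p$ in any sufficiently small open ball around $0$. In such a ball, choose $p_0$ so that $\dim\ker L_{p_0}$ is minimal. This dimension is at least $m$.

Let $Q$ be a bounded projection onto the range of $L_{p_0}$, and let $P_1$ be a closed complement of its kernel. For $p$ near $p_0$, the operator $QL_p$ maps $P_1$ isomorphically onto that range. So $\ker QL_p$ is a graph over $\ker L_{p_0}$, and it depends smoothly on $p$. It contains $\ker L_p$, and by minimality the two kernels coincide.

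Near $p_0$, there are thus $m$ smooth, linearly independent vector fields with values in $\ker L_p$. By \eqref{kernel} and the definition of $L_p$, their flows $\phi^1,\dots,\phi^m$ preserve $\Gamma(\rho)$ for every $\rho>0$, as well as $I_2,\dots,I_n$. The map
\[
(y_1,\dots,y_m)\longmapsto p=\phi^1_{y_1}\circ\dots\circ\phi^m_{y_m}(p_0)
\]
is an immersion at $0$, and hence injective on a small cube. The corresponding histories $c_p$ form the required family.
\end{proof}

\section{Applications}\label{sec:appl}

Both applications use the behaviour at large distances. Suppose that $c(t)=c_0+c_1t+o(t)$ as $t\to0$. By \eqref{h}, we have $q(t)=q_0+q_1t+o(t)$, with
\begin{equation}\label{q1}
q_0=c_0h(0)^2,\qquad\frac{q_1}{q_0}=\frac{c_1}{c_0}+2c_0-\frac2{h(0)} .
\end{equation}
By \eqref{intv} and \eqref{decay}, $X(t)=\int_0^\infty E_1(t,t+s)\e^{-2\rho s}q(t+s)\dd s+O(\rho^{-3})$, uniformly in $t$. Insert this into the equation for $Y$ and expand the integrands at the origin. At $t=0$, this gives
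\begin{align}
\sigma_d^2=\frac XU&=\frac{c_0}{2\rho}+\frac{c_0\,(q_1/q_0-3c_0)}{4\rho^2}+o(\rho^{-2}),\label{expX}\\
\frac YU&=\frac{c_0^2}{2\rho^2}+\frac{c_0\,(2c_1+3c_0q_1/q_0-13c_0^2)}{4\rho^3}+o(\rho^{-3}).\label{expY}
\end{align}

\paragraph{Unknown mutation rate.}
In data, the three curves carry the common factor $\mu^2$. It need not be known.

\begin{coro}
Suppose that two histories are differentiable at $0$, and that their three Hill--Robertson curves agree up to one common constant factor. Then the factor is $1$, and the histories agree almost everywhere.
\end{coro}

\begin{proof}
The ratios \eqref{expX} and \eqref{expY} determine $c_0$, $q_1/q_0$ and $c_1$, and hence $h(0)$ by \eqref{q1}. Since $U\to h(0)^2$, the factor is $1$. Now apply Theorem~\ref{thm:unique}.
\end{proof}

\paragraph{Piecewise constant histories.}
Step functions are often used for fitting. Within this class the decay curve is unambiguous, whatever the number of steps.

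\begin{proposition}
Two step histories, each with finitely many steps, that have the same curve $\sigma_d^2$ agree almost everywhere.
\end{proposition}

\begin{proof}
Here $c_1=0$, so \eqref{expX} and \eqref{q1} show that the two histories share $c_0$ and $h(0)$. The identity $X\tilde U=\tilde XU$ then reads
\[
h(0)^2\,\delta w_1(0,\cdot)=\tilde w_1(0,\cdot)*w_3(0,\cdot)-w_1(0,\cdot)*\tilde w_3(0,\cdot).
\]
The right-hand side is continuous. By Lemma~\ref{lem:transport}(C), the quantity $E_1(0,t)\,h(t)^2\,(c(t+)-c(t-))$ is therefore the same for both histories at every $t>0$. If the histories agree before time $t$, then so do $E_1(0,t)$ and, by \eqref{h}, $h(t)$. They thus make the same jump at $t$. Induction over the jump times of both histories completes the proof.
\end{proof}

\section{Conclusion}

Whether pairwise linkage disequilibrium determines the history of population size depends on which statistics are kept. The decay curve $\sigma_d^2$ does not, and neither does $\E[D^2]$ or the two-site heterozygosity. No estimator based on one of these curves can be consistent over all piecewise continuous histories, even if it also uses the frequency spectrum of a fixed sample. The three Hill--Robertson curves together do determine the history, with an optimal stability that is logarithmic.

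The families of Theorem~\ref{thm:amb} arise from an existence argument. They lie near a population with a long recent epoch of small size, and we make no claim about their diameter for realistic parameters. We have also left open whether two of the three curves suffice. Finally, our results concern $\sigma_d^2$, which is a ratio of expectations. The expectation of the squared correlation coefficient is not covered by the closed system \eqref{ode} and would require a different approach.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Aguilar J, Combes JM (1971) A class of analytic perturbations for one-body Schr\"odinger Hamiltonians. Commun Math Phys 22:269--279.

Bargmann V (1949) On the connection between phase shifts and scattering potential. Rev Mod Phys 21:488--493.

Bhaskar A, Song YS (2014) Descartes' rule of signs and the identifiability of population demographic models from genomic variation data. Ann Statist 42:2469--2493.

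Bube KP, Burridge R (1983) The one-dimensional inverse problem of reflection seismology. SIAM Rev 25:497--559.

Collier NW, Gravel S, Ragsdale AP (2026) Inferring hominin history with recurrent gene flow from single unphased genomes and a two-locus statistic. bioRxiv preprint.

Esser M, Probst S, Baake E (2016) Partitioning, duality, and linkage disequilibria in the Moran model with recombination. J Math Biol 73:161--197; arXiv:1502.05194.

Hayes BJ, Visscher PM, McPartlan HC, Goddard ME (2003) Novel multilocus measure of linkage disequilibrium to estimate past effective population size. Genome Res 13:635--643.

Hill WG (1981) Estimation of effective population size from data on linkage disequilibrium. Genet Res 38:209--216.

Hill WG, Robertson A (1968) Linkage disequilibrium in finite populations. Theor Appl Genet 38:226--231.

Hudson RR (1983) Properties of a neutral allele model with intragenic recombination. Theor Popul Biol 23:183--201.

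Kato T (1958) Perturbation theory for nullity, deficiency and other quantities of linear operators. J Anal Math 6:261--322.

Kim J, Mossel E, R\'acz MZ, Ross N (2015) Can one hear the shape of a population history? Theor Popul Biol 100:26--38.

Krein MG (1958) Integral equations on a half-line with kernel depending upon the difference of the arguments. Uspekhi Mat Nauk 13(5):3--120; Amer Math Soc Transl (2) 22:163--288.

McVean GAT (2002) A genealogical interpretation of linkage disequilibrium. Genetics 162:987--991.

Myers S, Fefferman C, Patterson N (2008) Can one learn history from the allelic spectrum? Theor Popul Biol 73:342--348.

Ohta T, Kimura M (1971) Linkage disequilibrium between two segregating nucleotide sites under the steady flux of mutations in a finite population. Genetics 68:571--580.

Polanski A, Kimmel M (2003) New explicit expressions for relative frequencies of single-nucleotide polymorphisms with application to statistical inference on population growth. Genetics 165:427--436.

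Ragsdale AP, Gravel S (2019) Models of archaic admixture and recent history from two-locus statistics. PLoS Genet 15:e1008204.

Ragsdale AP, Gutenkunst RN (2017) Inferring demographic history using two-locus statistics. Genetics 206:1037--1048.

Rogers AR (2014) How population growth affects linkage disequilibrium. Genetics 197:1329--1341.

Rudin W (1991) Functional Analysis, 2nd edn. McGraw-Hill, New York.

Santiago E (2026) From IBD tracts to runs of homozygosity: a unified coalescent framework including selection. arXiv:2605.03498.

Santiago E, Novo I, Pardi\~nas AF, Saura M, Wang J, Caballero A (2020) Recent demographic history inferred by high-resolution analysis of linkage disequilibrium. Mol Biol Evol 37:3642--3653.

Sved JA (1971) Linkage disequilibrium and homozygosity of chromosome segments in finite populations. Theor Popul Biol 2:125--141.

Symes WW (1986) On the relation between coefficient and boundary values for solutions of Webster's horn equation. SIAM J Math Anal 17:1400--1420.

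Talenti G (1987) Recovering a function from a finite number of moments. Inverse Problems 3:501--517.

Tenesa A et al (2007) Recent human effective population size estimated from linkage disequilibrium. Genome Res 17:520--526.

Terhorst J, Song YS (2015) Fundamental limits on the accuracy of demographic inference based on the sample frequency spectrum. Proc Natl Acad Sci USA 112:7677--7682.

Titchmarsh EC (1986) The Theory of the Riemann Zeta-Function, 2nd edn. Oxford University Press, Oxford.

\endgroup
\end{document}
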